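\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\D{\mathbb{D}}
\def\H{\mathbb{H}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\C{\mathbb{C}}
\def\F{\mathcal{F}}
\def\cA{\mathcal{A}}
\def\cZ{\mathcal{Z}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cR{\mathcal{R}}
\def\lin{\overline}
\def\sem{\setminus}
\def\pa{\partial}
\def\til{\widetilde}
\def\eps{\varepsilon}
\def\no{\noindent}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\TV}{TV}

\begin{document}
\title{Sharp Multipoint Estimates for Radial and Whole-plane SLE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $\kappa\in(0,8)$, we determine the probability that a radial SLE$_\kappa$ curve visits $n$ given discs, up to a factor $C^n$ in which $C$ depends only on $\kappa$. The centers and radii are arbitrary, and an exponential factor cannot be avoided. The same is done for whole-plane and chordal SLE$_\kappa$. We go on to show that radial and whole-plane SLE$_\kappa$ have multipoint Green's functions of every order, and we find the size of all moments of the area of the $r$-neighborhood of these curves.
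\end{abstract}

\section{Introduction}
This paper asks how likely a Schramm--Loewner evolution (SLE) is to visit each of $n$ prescribed discs, and gives an answer that is uniform in $n$. We fix $\kappa\in(0,8)$, and write $d=1+\kappa/8$ for the dimension of the SLE$_\kappa$ curve $\gamma$ and $\alpha=8/\kappa-1$ for its boundary exponent. Probabilities of this kind control the moments of the Minkowski content of $\gamma$. Their normalized limits are the multipoint Green's functions
\begin{equation}\label{green}
G(z_1,\dots,z_n)=\lim_{r_1,\dots,r_n\downarrow0}\ \prod_{k=1}^n r_k^{d-2}\ \P[\dist(\gamma,z_k)<r_k,\ 1\le k\le n].
\end{equation}

For chordal SLE and fixed $n$, the problem is well understood. The limit (\ref{green}) was obtained for $n\le2$ by Lawler and Rezaei \cite{LR}, following a conformal radius version by Lawler and Werness \cite{LW}. Rezaei and Zhan proved an upper bound for general $n$ in \cite{RZ1}, and a matching lower bound and the existence of (\ref{green}) in \cite{RZ2}. Their constants depend on $n$.

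For radial SLE in the unit disc $\D$ from $1$ to $0$, the conformal radius version of the one-point Green's function was constructed in \cite{AKL}. To describe the multipoint estimate of Mackey and Zhan \cite{MZ}, let $z_1,\dots,z_n\in\lin\D\sem\{0,1\}$ be distinct, let $r_1,\dots,r_n>0$, and put
$$y_k=1-|z_k|,\qquad l_k=\dist(z_k,\{0,1,z_1,\dots,z_{k-1}\}),$$
\begin{equation}\label{F}
F=\prod_{k=1}^n\frac{P_{y_k}(r_k\wedge l_k)}{P_{y_k}(l_k)},\qquad
P_y(x)=\begin{cases}y^{\alpha-(2-d)}x^{2-d},&x\le y,\\ x^\alpha,&x\ge y.\end{cases}
\end{equation}
Their main theorem bounds the probability in (\ref{green}) above by $C_nF$. The constant $C_n$ given by their proof grows faster than exponentially, and no lower bound is proved.

Sharp information on high moments has appeared only recently. In the course of finding the exact Hausdorff gauge of chordal SLE, OpenAI \cite{OAI} proved a tail bound with exponent $2/(2-d)$ for a spatial integral of stopped one-point Green's functions, and a matching bound by steering the curve densely through a disc. Zhan \cite{Z} deduced the sharp tail exponent of the Minkowski content for chordal and two-sided whole-plane SLE. These are statements about integrated quantities. Our main result applies to each individual family of discs.

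\begin{theorem}\label{radial}
There is a constant $C$, depending only on $\kappa$, with the following property. Let $\gamma$ be a radial SLE$_\kappa$ in $\D$ from $1$ to $0$, let $n\ge1$, and let $z_k$, $r_k$ and $F$ be as above. If the discs are numbered so that $r_1\le\dots\le r_n$, then
\begin{equation}\label{main}
C^{-n}F\le\P[\dist(\gamma,z_k)<r_k,\ 1\le k\le n]\le C^nF.
\end{equation}
The upper bound holds for every numbering.
\end{theorem}

The discs may overlap and may meet the boundary. The factors $C^{\pm n}$ cannot be replaced by $e^{\pm o(n)}$. To see this, take all radii equal to $r$, and let the centers be the nonzero points of $r\mathbb Z^2$ in $\frac12\D$, in order of increasing modulus. Then $F=1$, while the upper bound, applied to the sublattice $Kr\mathbb Z^2$ for a large fixed $K$, shows that the probability is at most $e^{-cn}$ for small $r$.

Theorem \ref{radial} carries over to the other two standard curves.

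\begin{theorem}\label{other}
The conclusions of Theorem \ref{radial} also hold in the following cases.
\begin{itemize}
\item[a)] $\gamma$ is a whole-plane SLE$_\kappa$ from $\infty$ to $0$, the points $z_k\in\C\sem\{0\}$ are distinct, $l_k=\dist(z_k,\{0,z_1,\dots,z_{k-1}\})$, and $F=\prod_k(1\wedge\frac{r_k}{l_k})^{2-d}$.
\item[b)] $\gamma$ is a chordal SLE$_\kappa$ in the upper half-plane $\H$ from $0$ to $\infty$, the points $z_k\in\lin\H\sem\{0\}$ are distinct, $l_k$ is as in a), and $F$ is given by (\ref{F}) with $y_k=\operatorname{Im}z_k$.
\end{itemize}
\end{theorem}

Our estimates also allow us to take the limit (\ref{green}).

\begin{theorem}\label{greenthm}
For radial SLE$_\kappa$ and distinct $z_1,\dots,z_n\in\D\sem\{0\}$, the limit (\ref{green}) exists, is locally uniform and continuous, and satisfies
$$C^{-n}\prod_{k=1}^n\frac{y_k^{\alpha-(2-d)}}{P_{y_k}(l_k)}\le G(z_1,\dots,z_n)\le C^n\prod_{k=1}^n\frac{y_k^{\alpha-(2-d)}}{P_{y_k}(l_k)}.$$
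The same is true for whole-plane SLE$_\kappa$ and distinct points of $\C\sem\{0\}$, with the product replaced by $\prod_kl_k^{d-2}$.
\end{theorem}

The moments of the lower Minkowski content were shown to be finite in \cite{MZ}. Integrating (\ref{main}) gives the size of the moments at every resolution. The tail exponent agrees with that of \cite{OAI,Z}.

\begin{theorem}\label{moments}
Let $\gamma$ be a radial or whole-plane SLE$_\kappa$ as above, and let $\cM_r=r^{d-2}\Area\{z\in\D:\dist(z,\gamma)<r\}$. There is $C=C(\kappa)$ such that for all $n\ge1$ and $0<r\le1$,
$$C^{-1}\min\{\sqrt n,1/r\}^{2-d}\le\E[\cM_r^n]^{1/n}\le C\min\{\sqrt n,1/r\}^{2-d}.$$
As $r\to0$, $\cM_r$ converges in every $L^n$ to a limit $\cM$, and for large $t$,
$$\exp(-Ct^{2/(2-d)})\le\P[\cM>t]\le\exp(-t^{2/(2-d)}/C).$$
\end{theorem}

Sections \ref{prelim} and \ref{onepoint} contain notation and basic estimates. Section \ref{concentric} treats one family of concentric circles, losing a constant factor for each approach of the curve to the family. Section \ref{crossings} shows that $O(n)$ such families together lose only $C^n$. This takes the place of the sum over visiting orders in \cite{RZ1,MZ}. Section \ref{steering} steers the curve through all the discs in $O(n)$ moves. The theorems above are proved in Section \ref{proofs}.

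\section{Preliminaries}\label{prelim}

\subsection{General notation}
The letters $c,C$ denote positive constants that may change from line to line. Unless we indicate otherwise, they depend on $\kappa$ alone, and in particular not on $n$. The same applies to the constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$. We write $B(z,r)$ for an open disc. Note that $\alpha>2-d$, and that for $x_1\le x_2$,
\begin{equation}\label{omega}
\log\frac{P_y(x_2)}{P_y(x_1)}=\int_{x_1}^{x_2}\omega(y,u)\frac{du}u,\qquad
\omega(y,u)=\begin{cases}2-d,&u<y,\\ \alpha,&u\ge y.\end{cases}
\end{equation}
We use Koebe's theorems, the Beurling estimate and the basic properties of the extremal distance $d_D(\cdot,\cdot)$ freely; see \cite{Ahl,Law}.

\subsection{Radial SLE}
Let $\lambda$ be $\sqrt\kappa$ times a standard Brownian motion, with right continuous filtration $(\F_t)$, and let $\xi_t=e^{i\lambda(t)}$. The solution of
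\begin{equation}\label{loewner}
\pa_tg_t(z)=g_t(z)\frac{\xi_t+g_t(z)}{\xi_t-g_t(z)},\qquad g_0(z)=z,
\end{equation}
maps $D_t$ conformally onto $\D$, where $D_t$ is the component of $\D\sem\gamma[0,t]$ containing $0$. The inverse $f_t$ extends continuously to $\lin\D$, and $\gamma(t)=f_t(\xi_t)$. We call this prime end the \emph{tip}. Almost surely $\gamma(t)\to0$ as $t\to\infty$ \cite{Lawtip}. By the domain Markov property, for a finite stopping time $\tau$ we have $\gamma(\tau+t)=f_\tau(\xi_\tau\til\gamma(t))$, where $\til\gamma$ is a copy of $\gamma$ independent of $\F_\tau$. The times at which $\til\gamma$ is in $\D$ are dense, and $\til\gamma$ almost surely avoids any given point of $\pa\D\sem\{1\}$.

If one of $\sup_{s\le t}|\gamma(s)-1|$ and $\sqrt t+\sup_{s\le t}|\lambda(s)|$ is at most a small number $h$, then both are $O(h)$ \cite[Lemma 2.1]{LSW}. Since $|\pa_tg_t|\le2/|g_t-\xi_t|$, it follows in this case that
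\begin{equation}\label{shift}
\big||g_t(z)-\xi_t|-|z-1|\big|\lesssim h,\qquad z\in D_t.
\end{equation}

Let $\P^{\rm ch}$ be the law of chordal SLE$_\kappa$ in $\D$ from $1$ to $-1$. For curves stopped on leaving $B(1,h)$, $h\le1/2$, and taken modulo parametrization, the coordinate change martingale of \cite{SW} gives
\begin{equation}\label{RN}
d\P/d\P^{\rm ch}=e^{O(h)}.
\end{equation}

\subsection{Crosscuts and prime ends}
If $\rho$ is a crosscut of $D_t$ that avoids $0$, let $W(\rho)$ be the component of $D_t\sem\rho$ not containing $0$. We call $\rho$ a \emph{gate} if $W(\rho)$ is not a neighborhood of the tip. The tip may be an endpoint of a gate. An \emph{escape path} at time $t$ is the image under $f_t$ of a path from $\xi_t$ to $0$ that lies in $\D$ except for its first point.

\begin{lemma}\label{traceback}
Let $s<t$, and let $O\supset\gamma[s,t]$ be open. Let $\beta$ be an escape path at time $s$, or a path in $D_s$ from a point of $\gamma[s,t]$ to $0$. Then some escape path at time $t$ consists of a path in $O$ followed by a final part of $\beta$.
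\end{lemma}
\begin{proof}
Run (\ref{loewner}) backwards from time $t$ to time $s$, and let $I$ be the set of points of $\pa\D$ that meet the driving point. This is a closed arc or the whole circle, it contains $\xi_t$, and $f_t(I)\subset\gamma[s,t]$. The map $g_s\circ f_t$ extends analytically across $\pa\D\sem I$, which it sends into $\pa\D\sem\{\xi_s\}$.

Follow $\beta$ backwards from $0$ until it first leaves $D_t$. The image of this piece under $g_s$ converges to a point of $\D\cup\{\xi_s\}$. Hence its image under $g_t$, which tends to $\pa\D$, accumulates only on $I$. A thin neighborhood of $I$ in $\D$ is connected and is mapped into $O$ by $f_t$. Inside it we join $\xi_t$ to the image of the piece.
\end{proof}

\subsection{Clusters}\label{clusters}
Let $\Sigma=\{0,1,z_1,\dots,z_n\}$ and $\varrho(z)=\dist(z,\Sigma)$. For $\emptyset\ne X\subsetneq\Sigma$, put $a_X=\diam X$ and $b_X=\dist(X,\Sigma\sem X)$. We call $X$ a \emph{cluster} if $b_X\ge100a_X$. Singletons are clusters. In each cluster choose a point $z_X$, and let
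$$\cA_X(t)=\{z:ta_X\le|z-z_X|\le b_X/t\}.$$
A pair $(\zeta,u)\in\Sigma\times(0,2]$ is \emph{crowded} if the distance from $\zeta$ to some point of $\Sigma$ lies in $[u/100,100u]$. The next lemma is a version of a standard decomposition from computational geometry.

\begin{lemma}\label{cluster}
\begin{itemize}
\item[a)] There are $O(n)$ clusters. The sets $\cA_X(4)$ are disjoint, and $\frac34|z-z_X|\le\varrho(z)\le|z-z_X|$ on $\cA_X(4)$.
\item[b)] If $(\zeta,u)$ is not crowded, then $X=\Sigma\cap B(\zeta,u)$ is a cluster and $50a_X\le u\le b_X/50$.
\item[c)] There are $n+1$ pairs $(\zeta_j,u_j)$ such that every crowded pair $(\zeta,u)$ has $u\asymp u_j$ and $|\zeta-\zeta_j|\lesssim u$ for some $j$. Consequently, if the sets $\Pi(u)\subset\Sigma$ are $u$-separated and depend measurably on $u$, then
$$\int_0^2\#\{\zeta\in\Pi(u):(\zeta,u)\text{ is crowded}\}\frac{du}u\lesssim n.$$
\end{itemize}
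\end{lemma}
\begin{proof}
a) If two clusters $X,Y$ met without being nested, we would have $b_Y\le a_X<b_X\le a_Y$, which is impossible. So there are at most $2|\Sigma|$ clusters. If $z\in\cA_X(4)$ and $u=|z-z_X|$, then the points of $X$ are at distance between $3u/4$ and $5u/4$ from $z$, and the other points of $\Sigma$ are at distance at least $3u$. Thus $X=\Sigma\cap\lin B(z,2\varrho(z))$ is determined by $z$.

b) We have $X\subset B(\zeta,u/100)$, and the rest of $\Sigma$ lies outside $B(\zeta,100u)$. Also $X\ne\Sigma$, since $\diam\Sigma\ge1$.

c) List $\Sigma$ as $\zeta_0,\dots,\zeta_{n+1}$, each point being as far as possible from its predecessors. Let $u_j$ be that distance, with $u_0=\infty$. Then $u_j$ is nonincreasing. Suppose that $v=|\zeta-\zeta'|\in[u/100,100u]$ with $\zeta'\in\Sigma$. Every point of $\Sigma$ is within $v/4$ of $\{\zeta_j:u_j\ge v/4\}$. Applying this to $\zeta$ and $\zeta'$ gives two indices $i<j$, for which $v/4\le u_j\le|\zeta_i-\zeta_j|\le3v/2$ and $|\zeta_j-\zeta|\le5v/4$. In the integral, each $j$ accounts for $O(1)$ points over a range of $\log u$ of bounded length.
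\end{proof}

\section{Interior and boundary estimates}\label{onepoint}
We take three estimates from the literature. Parts a) and b) below are Lemmas 12 and 7 of \cite{MZ}, which build on \cite{AKL}, combined with the domain Markov property. Part c) is the one-point theorem of \cite{LR}. Throughout, $y=1-|z|$.

\begin{lemma}\label{input}
Let $\tau$ be a finite stopping time.
\begin{itemize}
\item[a)] If $z\in\lin\D$, $0<r\le R\le|z|$ and $\dist(z,\gamma[0,\tau])\ge R$, then
$$\P[\dist(z,\gamma)\le r\,|\,\F_\tau]\lesssim P_y(r)/P_y(R).$$
In particular, $\P[\dist(x,\gamma)\le r]\lesssim(r/|x-1|)^\alpha$ for $x\in\pa\D\sem\{1\}$.
\item[b)] If $\rho$ is a gate of $D_\tau$ and $\eta\subset W(\rho)$ is a crosscut of $D_\tau$, then
$$\P[\gamma\cap\eta\ne\emptyset\,|\,\F_\tau]\lesssim e^{-\alpha\pi d_{D_\tau}(\rho,\eta)}.$$
\item[c)] There is a continuous function $G^{\rm ch}$ on $\D$ such that for $r\le y/2$,
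$$\P^{\rm ch}[\dist(z,\gamma)\le r]=G^{\rm ch}(z)r^{2-d}\big(1+O((r/y)^c)\big).$$
For $|z-1|\le1/2$ we have $G^{\rm ch}(z)\asymp y^{\alpha-(2-d)}|z-1|^{-\alpha}$.
\end{itemize}
\end{lemma}

We also need a boundary estimate for infinitely many gates at once. It is a radial form of the unforced crossing bound of Kemppainen and Smirnov \cite{KS}; see also \cite{FL} for $\kappa\le4$.

\begin{lemma}\label{deadend}
Let $\chi(w)=\pm\log(|w-z|/R)$ and $h\ge1$. Let $\tau$ be a finite stopping time. Suppose that $\chi(\gamma(\tau))<0$, that $\chi(0)\ne0$, and that no circle $\{\chi=u\}$ with $u\ge0$ lies in $D_\tau$. Let $\Omega$ be the component of $D_\tau\cap\{\chi<0\}$ that is a neighborhood of the tip, and let $U$ be the union of the sets $W(\rho)$ over all gates $\rho\subset\pa\Omega$. Then
$$\P[\gamma\text{ visits }U\cap\{\chi>h\}\,|\,\F_\tau]\lesssim e^{-ch}.$$
\end{lemma}
\begin{proof}
Let $u_j=(1-2^{-j})h$, and let $\Omega_j$ be the component of $D_\tau\cap\{\chi<u_j\}$ containing $\Omega$. For $w\in U$ with $\chi(w)>h$, let $\rho_j$ be the crosscut in $\pa\Omega_j$ that separates $w$ from $\Omega_j$. These are gates, and $w\in W(\rho_{j+1})\subset W(\rho_j)$. Put
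$$m(\rho)=\frac1{4\pi h}\int_{W(\rho)\cap\{0<\chi<2h\}}|\nabla\chi|^2.$$
For fixed $j$, the different sets $W(\rho_j)$ obtained as $w$ varies are disjoint, so their masses sum to at most $1$. For fixed $w$, the sequence $m(\rho_j)$ is bounded away from $0$, since every $W(\rho_j)$ contains the component of $w$ in $D_\tau\cap\{\chi>h\}$. Hence there is a first $j\ge0$ with $m(\rho_{j+1})>8^{-j-1}$. Then $m(\rho_j)\le8^{-j}$, and the metric $|\nabla\chi|$ shows that
$$d_{D_\tau}(\rho_j,\rho_{j+1})\ge\frac{(u_{j+1}-u_j)^2}{4\pi h8^{-j}}=\frac{2^jh}{16\pi}.$$
For each $j$, at most $8^{j+1}$ crosscuts $\rho_{j+1}$ arise in this way, and to reach $w$ the curve must hit $\rho_{j+1}$. By Lemma \ref{input} b), the probability is at most $C\sum_j8^{j+1}e^{-\alpha2^jh/16}\lesssim e^{-ch}$.
\end{proof}

Let $\sigma$ be the hitting time of $\pa B(1,R)$, where $R\le1/2$. Apply the lemma at time $\sigma$ with $\chi(w)=\log(R/(2|w-1|))$. Then $0\in\Omega$, so all crosscuts in $\pa\Omega$ are gates, and
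\begin{equation}\label{return}
\P[\gamma[\sigma,\infty)\cap B(1,r)\ne\emptyset\,|\,\F_\sigma]\lesssim(r/R)^c.
\end{equation}

\section{Concentric circles}\label{concentric}
Fix $z\in\lin\D$, a radius $R<\min\{|z|,|z-1|\}$ and an integer $J\ge1$. For $0\le j\le J$, let $B_j=B(z,Re^{-j})$, let $\tau_j$ be the hitting time of $\lin B_j$, and let $p_j=P_y(Re^{-j})/P_y(R)$. The \emph{depth} $s(t)$ is the largest $j$ with $\tau_j\le t$, or $0$ if there is none. A time $t$ is \emph{outer} if $t<\tau_J$ and $\gamma(t)\notin\lin B_0$. Let $S$ be the largest depth at an outer time.

For $t<\tau_J$ we define a number $a(t)$ that measures how well the next disc is shielded. Let $s=s(t)$ and $B^*=\lin B_{s+1}\cap\D$. If $B^*\not\subset D_t$, then $\tau_{s+1}=\infty$, and we put $a(t)=\infty$. Otherwise $a(t)$ is the largest integer $a\in[1,s]$ for which some gate $\rho\subset\pa B_{s-a}$ has $B^*\subset W(\rho)$, or $0$ if there is none. For a small constant $\delta>0$, define
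$$N(t)=\begin{cases}p_{s(t)}^{-1}\,e^{\delta s(t)-\alpha a(t)/4},&t<\tau_J,\\ p_J^{-1}e^{\delta S},&t\ge\tau_J,\end{cases}\qquad N(\infty)=p_J^{-1}e^{\delta S}\,1_{\{\tau_J<\infty\}}.$$
Then $N(0)=1$. A gate whose closure is avoided by the curve remains a gate unless it is cut off from $0$. Hence $N$ does not increase on a time interval during which $\gamma$ avoids $\lin B_0$.

\begin{lemma}\label{weight}
There are constants $\delta>0$ and $q>1$ such that for every outer stopping time $\tau$,
$$\E\Big[\sup_{t\ge\tau,\ t\text{ outer}}N(t)^q\,\Big|\,\F_\tau\Big]\lesssim N(\tau)^q,\qquad\E[N(\infty)\,|\,\F_\tau]\lesssim N(\tau).$$
\end{lemma}

\no{\bf Remark.} The lemma expresses the principle, used in \cite{LW,RZ1,MZ}, that a curve which interrupts its approach to $z$ pays a price, either on the way out or on the way back.

\begin{proof}
First let $\tau<\tau_J$ be any stopping time, with $s=s(\tau)$ and $a=a(\tau)<\infty$. We claim that for integers $0\le b\le a$,
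\begin{equation}\label{S1}
\P[\tau_{s+1}<\infty,\text{ or }a(t)<b\text{ for some }t\in[\tau,\tau_{s+1})\,|\,\F_\tau]\lesssim e^{-\alpha(a-b)/2}.
\end{equation}
It is enough to treat $1\le b<a$. Let $\rho\subset\pa B_{s-a}$ be the gate in the definition of $a$. Some arc $\eta$ of $\pa B_{s-b}$ is a crosscut of $D_\tau$ that separates $B^*$ from $\rho$, and $d_{D_\tau}(\rho,\eta)\ge(a-b)/(2\pi)$. The event in (\ref{S1}) requires the curve to hit the gate $\eta$, so Lemma \ref{input} b) applies.

Next, for $1\le s<J$, let $H_s$ be the event that there is an outer time $t$ of depth $s$ such that $a(t)<s/4$ or $\tau_{s+1}<\infty$. We claim that on $\{\tau_s<\infty\}$,
\begin{equation}\label{S2}
\P[H_s\,|\,\F_{\tau_s}]\lesssim e^{-cs}.
\end{equation}
We may assume that $s\ge8$ and $B_s\cap\D\subset D_{\tau_s}$. Let $h=\lceil s/2\rceil$, and let $\Omega$ be the component of $D_{\tau_s}\cap B_h$ containing $B_s\cap\D$. It is a neighborhood of the tip. One crosscut $\rho\subset\pa\Omega$ separates $\Omega$ from $0$, and the others are gates. Let $T$ be the hitting time of $\rho$. By Lemma \ref{deadend}, the curve stays in $\lin B_0$ during $[\tau_s,T]$ except with probability $O(e^{-cs})$. If it stays there, then $H_s$ requires $T<\tau_{s+1}$. In that case $\gamma(T)$ divides $\rho$ into two gates of $D_T$. Either $B^*\not\subset D_T$, or one of these gates separates $B^*$ from $0$. Thus $a(T)\ge s-h$, and (\ref{S1}) at time $T$ with $b=\lceil s/4\rceil$ gives (\ref{S2}).

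Now let $\tau$ be outer, with $s=s(\tau)$ and $a=a(\tau)$. If $a=\infty$, then $N$ vanishes from time $\tau$ on, so assume $a<\infty$. Take $q\le3/2$. By (\ref{S1}), the outer times of depth $s$ contribute $O(N(\tau)^q)$ to the first expectation. For $s'>s$, (\ref{S1}) and Lemma \ref{input} a) give
$$\P[\tau_{s'}<\infty\,|\,\F_\tau]\lesssim e^{-\alpha a/2}p_{s'}/p_s.$$
By (\ref{S2}), the outer times of depth $s'$ therefore contribute at most $CN(\tau)^q$ times
$$e^{-\alpha a/2}\Big(\frac{p_s}{p_{s'}}\Big)^{q-1}e^{q\delta s'+q\alpha a/4}\big(e^{-q\alpha s'/16}+e^{-cs'}\big)\lesssim e^{((q-1)\alpha+q\delta-c')s'},$$
where $c'=\min\{c,\alpha/16\}$. This is summable if $q-1$ and $\delta$ are small.

For the second expectation, note that $S\ge s$. If $\tau_J<\infty$ and $S=s'>s$, then $H_{s'}$ has occurred by time $\tau_{s'+1}$. So for every $s'\ge s$, the same estimates give
$$\P[\tau_J<\infty,\ S=s'\,|\,\F_\tau]\lesssim e^{-\alpha a/2}e^{-c(s'-s)}p_J/p_s.$$
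Multiply by $p_J^{-1}e^{\delta s'}$ and sum over $s'$.
\end{proof}

As a first application, we localize the one-point estimate near the starting point.

\begin{lemma}\label{confine}
Let $z\in\D$, $\ell=|z-1|$ and $0<u<\ell$. Let $\tau$ be the hitting time of $\lin B(z,u)$, and let $\sigma_K$ be that of $\pa B(1,K\ell)$.
\begin{itemize}
\item[a)] There is a constant $K_0$ such that $\P[\tau<\sigma_{K_0}]\gtrsim P_y(u)/P_y(\ell)$ for all small $\ell$.
\item[b)] As $\ell\to0$ and $u/y\to0$, we have $\P[\tau<\infty]=G^{\rm ch}(z)u^{2-d}+o(1)(u/y)^{2-d}$.
\end{itemize}
\end{lemma}
\begin{proof}
We first show that for $2\le K\le1/(2\ell)$,
\begin{equation}\label{late}
\P[\sigma_K<\tau<\infty]\lesssim K^{-c}P_y(u)/P_y(\ell).
\end{equation}
Choose $J\ge0$ with $R=ue^J\in[\ell/e,\ell)$. If $J=0$, use (\ref{return}). Otherwise, on the event in (\ref{late}), the time $\sigma_K$ is outer. For $j\ge1$, the part of the event with $s(\sigma_K)\ge j$ has probability $O(e^{-\delta j}p_J)$, by Lemma \ref{weight} at time $0$. The remaining part has probability $O(K^{-c}e^{\alpha j}p_J)$, by (\ref{return}) and Lemma \ref{input} a) at time $\tau_{j\wedge J}$. Taking $j$ close to a small multiple of $\log K$ proves (\ref{late}).

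The law $\P^{\rm ch}$ is invariant under the M\"obius maps of $\D$ that fix $\pm1$, and these can move any compact subset of $\lin\D\sem\{-1\}$ arbitrarily close to $1$. So (\ref{RN}) and monotone convergence show that (\ref{late}) also holds for $\P^{\rm ch}$. Lemma \ref{input} c) gives $\P^{\rm ch}[\tau<\infty]\gtrsim P_y(u)/P_y(\ell)$. (If $u/y$ is not small, apply it to a subdisc whose radius and distance to $\pa\D$ are both comparable to $u$.) Both assertions now follow from (\ref{RN}) and (\ref{late}), with $K$ a large constant for a) and $K=\ell^{-1/2}$ for b).
\end{proof}

\section{Crossings of annuli}\label{crossings}
A \emph{collar} is a closed annulus $A=\{R\le|z-w|\le2R\}$. Let $\psi_A(z)=\min\{1,(|z-w|/R-1)^+\}$. Fix $\eps\in(0,1)$. For a path $\beta$, consider the truncated variation \cite{Loch}
$$\TV_A(\beta)=\sup_{t_0<\dots<t_m}\sum_{j=1}^m\big(|\psi_A(\beta(t_j))-\psi_A(\beta(t_{j-1}))|-\eps\big)^+.$$
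It is finite, and superadditive under concatenation. Placing in front of $\beta$ a path on which $\psi_A$ oscillates by $x\le\eps$ increases it by at most $x$. Let $V_A(t)$ be the infimum of $\TV_A$ over the escape paths at time $t$. The segment from $1$ to $0$ shows that $V_A(0)\le2$. By Lemma \ref{traceback},
\begin{equation}\label{V}
V_A(t)\le V_A(s)+x\quad\text{if $\psi_A$ oscillates by $x<\eps$ on $\gamma[s,t]$.}
\end{equation}
Thus $V_A(t)$ measures the travel across $A$ that the curve is still forced to make. It is a continuous substitute for the crossing index of \cite{KS}. The next lemma says that, with high probability, a movement across $A$ either uses up forced travel or reaches new territory.

\begin{lemma}\label{shadow}
For all $\eps,\eps'\in(0,1)$ there is $\theta=\theta(\eps,\eps')\in(0,1)$ with the following property. Given a collar $A$ as above and a finite stopping time $\tau$, call $\zeta$ \emph{fresh} if $|\zeta-w|\le R/\theta$ and $\dist(\zeta,\gamma[0,\tau])\ge\theta R$. Then with probability at least $1-\eps'$ given $\F_\tau$, for every $t\ge\tau$, either $\gamma[\tau,t]$ contains a fresh point, or
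\begin{equation}\label{progress}
V_A(t)\le V_A(\tau)-|\psi_A(\gamma(t))-\psi_A(\gamma(\tau))|+2\eps.
\end{equation}
\end{lemma}
\begin{proof}
If $\lin B(w,3R)\subset D_\tau$, then all points of $A$ are fresh, and (\ref{V}) gives the result. Assume that this is not the case. Let $f(z)=f_\tau(\xi_\tau z)$, so that $\gamma(\tau+t)=f(\til\gamma(t))$, and let $u=\psi_A\circ f$. Then $\int_\D|\nabla u|^2\le3\pi$.

Let $d_h$ be the distance in the hyperbolic metric $2|dz|/(1-|z|^2)$. Cover $\D$ by the hyperbolic unit discs $Q$ centered at a maximal $1$-separated set. Write the center of $Q$ as $(1-h_Q)\zeta_Q$, where $0<h_Q\le1$ and $|\zeta_Q|=1$. Put $w_Q=\diam f(Q)/R$ if $f(Q)$ meets $A$, and $w_Q=0$ otherwise. Every point of $A$ is within $5R$ of $\C\sem D_\tau$. Koebe's theorems and a comparison of areas therefore show that
\begin{equation}\label{area}
\sum_Qw_Q^2\lesssim1,
\end{equation}
and that the hyperbolic gradient of $u$ is $O(w_Q)$ on $Q$. Call $Q$ \emph{wide} if $w_Q>\theta_1$. The small parameters will be chosen in the order $\theta_0,\eps_1,\theta_1,\theta_2,\theta$.

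\textbf{Separating arcs.} For $j\ge2$, let $x_j=1-2^{-j}$. By the Cauchy--Schwarz inequality and averaging over the radius, there is an arc $\eta_j$, the intersection of $\D$ with a circle about $1$ of radius in $(2^{-j},2^{1-j})$, such that $u$ has variation $O(\sqrt{\theta_0})$ on the part of $\eta_j$ within $\theta_02^{-j}$ of $\pa\D$. The rest of $\eta_j$ lies within hyperbolic distance $K=K(\theta_0)$ of $x_j$. So if $\theta_0$ and then $\theta_1$ are small,
\begin{equation}\label{onarc}
|u-u(x_j)|\le\eps/10\text{ on }\eta_j,\quad\text{unless }d_h(x_j,Q)\le K\text{ for some wide }Q.
\end{equation}
Let $T_j$ be the time at which $\til\gamma$ first hits $\eta_j$, let $T_1=\infty$, and let $I_j=[T_j,T_{j-1})$. These intervals partition $(0,\infty)$. For $t\in I_j$, let $\Gamma_t$ be the hyperbolic geodesic from $x_j$ to $\til\gamma(t)$.

\textbf{Discs that are not wide.} If $t\in I_j$ and $\Gamma_t$ meets $Q$, then
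\begin{equation}\label{geo}
h_Q\asymp2^{-j}e^{-d_h(x_j,Q)},\qquad|\til\gamma(t)-\zeta_Q|\lesssim h_Q.
\end{equation}
Indeed, $\Gamma_t$ and $Q$ lie in $\lin\D\cap B(1,C2^{-j})$. On this set the M\"obius map that fixes $\pm1$ and takes $x_j$ to $0$ has derivative comparable to $2^j$ in modulus, and it turns $\Gamma_t$ into a radial segment. It follows that
$$\P[\Gamma_t\text{ meets }Q\text{ for some }t\in I_j]\lesssim e^{-cd_h(x_j,Q)}.$$
To see this, use Lemma \ref{input} a) at $\zeta_Q$ if $|\zeta_Q-1|\ge(h_Q2^{-j})^{1/2}$, and (\ref{return}) at time $T_j$ otherwise.

Consider the event that for some $j$ and $t\in I_j$, the geodesic $\Gamma_t$ meets a disc with
$$\eps_1(1+d_h(x_j,Q))^{-2}<w_Q\le\theta_1.$$
Summing over $j$ and then over $Q$, and using (\ref{area}), we bound its probability by
$$C\sum_{0<w_Q\le\theta_1}e^{-c\sqrt{\eps_1/w_Q}}\le C(\eps_1)\sum_{w_Q\le\theta_1}w_Q^3\le C'(\eps_1)\theta_1.$$
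This is at most $\eps'/2$ for small $\theta_1$. Off this event, if $\eps_1$ is a small multiple of $\eps$, integration along $\Gamma_t$ gives, for all $j$ and $t\in I_j$,
\begin{equation}\label{oncurve}
|u(\til\gamma(t))-u(x_j)|\le\eps/10,\quad\text{unless $\Gamma_t$ meets a wide disc.}
\end{equation}

\textbf{Wide discs.} Suppose that $t\in I_j$, and that $Q$ is a wide disc as in the exception to (\ref{onarc}) or (\ref{oncurve}). Then $h_Q\le K'2^{-j}$ and $|\til\gamma(t)-\zeta_Q|\le K'h_Q$ for some $K'=K'(\eps)\ge1$. Hence $\til\gamma[0,t]$ meets the circle
$$O_Q=\begin{cases}\pa B(\zeta_Q,K'h_Q),&|\zeta_Q-1|\ge2K'h_Q,\\ \pa B(1,h_Q/K'),&\text{otherwise.}\end{cases}$$
The two points of $O_Q\cap\pa\D$ are at distance at least $h_Q/K'$ from $1$. By (\ref{area}), there are $O(\theta_1^{-2})$ wide discs. So by Lemma \ref{input} a), if $\theta_2$ is small, then with probability at least $1-\eps'/2$ the curve $\til\gamma$ keeps distance $\theta_2h_Q$ from these two points for every wide $Q$. In that case every point of $\til\gamma\cap O_Q$ is within hyperbolic distance $C(\theta_2,K')$ of $Q$. By Koebe's theorems, its image under $f$ is fresh once $\theta$ is small.

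\textbf{Conclusion.} Discard the two exceptional events. Let $t\in I_j$, and suppose that $\gamma[\tau,\tau+t]$ has no fresh point. Then $|u-u(x_j)|\le\eps/10$ on $\eta_j\cup\til\gamma[T_j,t]$. Let $\beta$ be an escape path at time $\tau$, and let $\beta'$ be its part after its last visit to $f(\eta_j)$. By superadditivity,
$$\TV_A(\beta)\ge\TV_A(\beta')+|u(\til\gamma(t))-u(1)|-\tfrac65\eps.$$
The path that goes from $\gamma(\tau+T_j)$ along $f(\eta_j)$ and then follows $\beta'$ lies in $D_s$ for every $s<\tau+T_j$. Apply Lemma \ref{traceback} to it, with $s$ close to $\tau+T_j$ and $O=\{|\psi_A-u(x_j)|<\eps/5\}$. This gives $V_A(\tau+t)\le\TV_A(\beta')+\frac25\eps$. Taking the infimum over $\beta$ proves (\ref{progress}).
\end{proof}

We can now multiply the weights of Section \ref{concentric}. We use the notation of Section \ref{clusters}.

\begin{theorem}\label{product}
Let $\mathcal X$ be a family of clusters that contain neither $0$ nor $1$. For $X\in\mathcal X$, let $R_X$ and the integer $J_X\ge1$ satisfy $20a_Xe^{J_X}\le R_X\le b_X/20$, and let $N_X$ be the process $N$ defined by $(z_X,R_X,J_X)$. Then
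$$\E\Big[\prod_{X\in\mathcal X}N_X(\infty)\Big]\le C^n.$$
\end{theorem}
\begin{proof}
\textbf{Constructing cells.} Let $\mathcal T=\lin\D\sem\bigcup_X\cA_X(10)$, the union being over all clusters. If $w\in\mathcal T$ and $\zeta\in\Sigma$ is nearest to $w$, then $(\zeta,\varrho(w))$ is crowded, by Lemma \ref{cluster} b). Choose a maximal set $\mathcal T'\subset\mathcal T$ for which the discs $B(w,\varrho(w)/30)$ are disjoint. By Lemma \ref{cluster} c) and a comparison of areas, $|\mathcal T'|\lesssim n$. By maximality, the discs $B(w,\varrho(w)/10)$, $w\in\mathcal T'$, cover $\mathcal T$.

There are two kinds of \emph{cells}. For $w\in\mathcal T'$, the disc $B(w,\varrho(w)/5)$ is a cell, with \emph{core} $\lin B(w,\varrho(w)/10)$. For each cluster $X$, the interior of $\cA_X(5)$ is a cell, with core $\cA_X(10)$. The cores cover $\lin\D$. Between a core and the boundary of its cell lie one or two collars. Only these $O(n)$ collars are used from now on. We need two facts.
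\begin{itemize}
\item[(i)] The set $\cA_X(20)$ meets no collar, and no closed cell other than that of $X$.
\item[(ii)] Each closed cell meets at most $\Delta$ collars, where $\Delta$ is an absolute constant.
\end{itemize}
For (i), by Lemma \ref{cluster} a) we need only consider cells of the first kind. If $z\in\cA_X(20)$ and $|z-w|\le\varrho(w)/5$, then $|z-w|\le\varrho(z)/4\le|z-z_X|/4$. So $w\in\cA_X(10)$, and $w\notin\mathcal T'$.

For (ii), note that on each collar $\varrho$ is comparable to the radius. The discs $B(w,\varrho(w)/30)$ are disjoint, and the collars of the second kind have disjoint interiors. By area, a set on which $\varrho$ is comparable to its diameter meets $O(1)$ collars. A closed cell of the first kind is such a set, and $\cA_X(5)\sem\cA_X(20)$ is covered by two such sets. Together with (i), this proves (ii).

\textbf{Cutting the curve into steps.} Take $\eps=1/(6\Delta)$, and let $\eps'$ be chosen later. Put $\sigma_0=0$. If $\sigma_k<\infty$, choose by a fixed rule a cell whose core contains $\gamma(\sigma_k)$. Let $\sigma_{k+1}$ be the infimum of the times $t>\sigma_k$ at which $\gamma(t)$ is outside this cell, or $V_A(t)>V_A(\sigma_k)+3\eps$ for some collar $A$. By (\ref{V}), the second condition need only be tested at rational times, so $\sigma_{k+1}$ is a stopping time. We call $[\sigma_k,\sigma_{k+1}]$ a \emph{step}.

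By (\ref{V}), a finite step increases each $V_A$ by at most $3\eps$, and does not increase $V_A$ if $A$ misses the closed cell. If it ends on the boundary of the cell, then $\psi_A$ has changed by $1$ for one of the collars of the cell. Otherwise there is a collar $A\ni\gamma(\sigma_{k+1})$ for which $V_A$ has increased by exactly $3\eps$, so that $\psi_A$ has oscillated by at least $\eps$. Since $\gamma$ is continuous on $[0,\infty]$, the number $m$ of steps is finite, and $\sigma_m=\infty$. Every finite step ends in a collar. By (i), for each $X\in\mathcal X$, a finite time $\sigma_k$ is therefore outer for $N_X$, unless the innermost disc of $X$ has already been hit.

\textbf{Counting steps.} Call a step \emph{special} if it is the last one, or if it contains the first visit to the innermost disc of some $X\in\mathcal X$, or if it visits a point that is fresh for some collar, in the sense of Lemma \ref{shadow} with $\tau=\sigma_k$. For a given collar, fresh points visited in different steps are $\theta R$-separated and lie in a disc of radius $R/\theta$. So there are at most $C(\eps')n$ special steps.

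A step that is not special is \emph{good} if (\ref{progress}) holds at its end for all collars meeting the closed cell, and \emph{bad} otherwise. By Lemma \ref{shadow}, a step is bad with conditional probability at most $\Delta\eps'$.

Let $V=\sum_AV_A$. Then $V\ge0$ and $V(0)\lesssim n$. A finite step increases $V$ by at most $3\eps\Delta=1/2$. A good step must end on the boundary of its cell, so it decreases $V$ by at least $1-2\eps\Delta\ge1/2$. If $b_k$ is the number of bad steps among the first $k$, it follows that
\begin{equation}\label{count}
m\le2b_m+C(\eps')n.
\end{equation}

\textbf{Final estimate.} Let $\mathcal W_k=\prod_{X\in\mathcal X}N_X(\sigma_k)$. By (i), at most one factor can increase during a step, namely the one belonging to the chosen cell. By Lemma \ref{weight} and H\"older's inequality, there is $C_1\ge1$, independent of $\eps'$, such that on $\{\sigma_k<\infty\}$,
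$$\E[\mathcal W_{k+1}\,|\,\F_{\sigma_k}]\le C_1\mathcal W_k,\qquad
\E[\mathcal W_{k+1};\ \text{the step is bad}\,|\,\F_{\sigma_k}]\le C_1(\Delta\eps')^{1-1/q}\,\mathcal W_k.$$
For the second bound we used that a bad step which starts at an outer time also ends at one. Choose $\eps'$ so that $(\Delta\eps')^{1-1/q}\le(2C_1)^{-2}$. Then $\mathcal W_k(2C_1)^{2b_k-k}$, stopped at $k=m$, is a nonnegative supermartingale started from $1$. Fatou's lemma and (\ref{count}) give $\E[\mathcal W_m]\le(2C_1)^{C(\eps')n}$.
\end{proof}

\section{Steering the curve}\label{steering}
For the lower bound we repeatedly map out the curve and head for the nearest remaining point. A \emph{configuration} is a nonempty finite set $\cZ\subset\D\sem\{0\}$. Its image at time $t$ is $\cZ_t=g_t(\cZ)/\xi_t$. Let $L\ge3$ be a parameter, to be fixed later, and put
$$\ell(\cZ)=\dist(1,\cZ),\qquad\Lambda(\cZ)=\frac12\int_{\pa\D}\Big(\frac1{\dist(x,\cZ)}-\frac1{|x-1|}\Big)^+|dx|,$$
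$$\mu(\cZ)=\Big|\bigcup_{Z\in\cZ}\big[\log|Z-1|,\ \log|Z-1|+L\big]\Big|,$$
where the outer bars denote Lebesgue measure. The functional $\Lambda$ keeps account of the boundary exponent. The functional $\mu$ measures the occupied scales around the tip, and will bound the number of moves.

\begin{lemma}\label{flow}
If $\ell(\cZ_t)\ge h$ for $0\le t\le T$, then
$$\Lambda(\cZ_T)\le\Lambda(\cZ)+\log\frac{\ell(\cZ_T)}{\ell(\cZ)}+C(1+T/h^2).$$
\end{lemma}
\begin{proof}
Let $\Phi(\cZ)=\frac12\int_{\pa\D}|dx|/\dist(x,\cZ)$, which is rotation invariant. For $|x-1|\le\ell/2$ we have $\dist(x,\cZ)\ge\ell/2$, and for all $x$ we have $\dist(x,\cZ)\le|x-1|+\ell$. It follows that $\Lambda=\Phi+\log\ell+O(1)$. So it suffices to bound the upper right derivative of the Lipschitz function $t\mapsto\Phi(g_t(\cZ))$ by $Ch^{-2}$. By the flow property we may do this at $t=0$.

Let $E=\{x\in\pa\D:|x-1|\ge h/2\}$. The part of the integral over $g_t(E)$ equals
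$$\frac12\int_E\max_{Z\in\cZ}\Big|\frac{g_t'(x)}{g_t(x)-g_t(Z)}\Big|\,|dx|.$$
By (\ref{loewner}), the derivative of the quotient at $t=0$ has modulus $2|x-1|^{-2}|Z-1|^{-1}$, which contributes $O(h^{-2})$. The complementary arc has length $O(h)$, and its endpoints move with speed $O(h^{-1})$. On it the integrand of $\Phi$ is $O(h^{-1})$ and changes at rate $O(h^{-3})$. This also contributes $O(h^{-2})$.
\end{proof}

Given constants $M$ and $\theta$, call $Z\in\cZ$ \emph{near} if $|Z-1|\le M\ell$, and \emph{far} otherwise. Call $\cZ$ \emph{spread} if its near points form a set of diameter at least $\theta\ell$. Let $Z_*\in\cZ$ be a point nearest to $1$, let $Y=1-|Z_*|$, and let $h_*$ be the largest distance from $Z_*$ to a near point. In the next lemma, primes denote values at time $T$, and only the constants with a subscript $L$ depend on $L$.

\begin{lemma}\label{moves}
There are constants $M\ge8$, $\theta\le1/200$ and $\ell_0\le1/(100M)$ such that, in each of the following cases, there is a stopping time $T$ for which $\cZ\subset D_T$ and the listed conclusions hold with the stated probability.
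\begin{itemize}
\item[a)] \emph{(Approach.)} Suppose $\ell>\ell_0$. With probability at least $c$, we have $\ell'=\ell_0$, $\Lambda'\le\Lambda+C$ and $\mu'\ge\mu-C$.
\item[b)] \emph{(Zoom.)} Suppose $\ell\le\ell_0$, $u>0$ and $100h_*\le u\le\ell/2$. With probability at least $cP_Y(u)/P_Y(\ell)$, we have $\gamma(T)\in\lin B(Z_*,u)$,
$$\ell'\le M\ell,\qquad\Lambda'\le\Lambda-\log\frac\ell{Y\vee u}+C,\qquad\mu'\ge\mu-C,$$
and, if $u=100h_*$, the configuration $\cZ'$ is spread.
\item[c)] \emph{(Split.)} Suppose $\cZ$ is spread and $\ell\le M\ell_0$. With probability at least $c_L$, we have $\Lambda'\le\Lambda+C_L$ and $\mu'\ge\mu+L-C$.
\end{itemize}
\end{lemma}
\begin{proof}
a) Let $T$ be the first time that $\ell(\cZ_t)=\ell_0$. Let $T_1$ be the minimum of $T$ and the first time that some point of $\cZ_t$ has modulus at least $1-\ell_0/2$. It is finite, since $\pa_t\log|g_t|\ge(1-|g_t|)/2$. Either $T_1=0$, or $\cZ_{T_1}$ is at distance at least $\ell_0/2$ from $\pa\D$. In both cases $\Lambda(\cZ_{T_1})\le\Lambda+C$. With probability at least $c$, the driving point goes around the circle within time $\ell_0^2/10$ after $T_1$. Before $T$ the points $g_t(Z)$ have speed at most $2/\ell_0$, so this forces $T\le T_1+\ell_0^2/10$. Lemma \ref{flow} gives the bound on $\Lambda'$. Finally, $\mu\le L+\log(2/\ell_0)$ and $\mu'\ge L$.

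In b) and c), the curve will stay in $B(1,C\ell)$ until time $T$, with $C$ independent of $M$ and $L$. Hence $T\lesssim\ell^2$, and by (\ref{shift}) each distance $|Z-1|$ changes by at most $C_2\ell$ up to time $T$. We take $M=4C_2+8$, and then $\ell_0$ small.

Let $s=\log\ell$, and let $E$ and $E'$ be the unions of the intervals in the definition of $\mu$ that belong to the far points and to their images. Then $E'\subset[s,\infty)$ and $\mu\le|E\cup[s,s+L]|+\log M$. Group the far points according to $j=\lfloor\log(|Z-1|/\ell)\rfloor$. The intervals of one group have a single interval as their union, both before and after the move, and its endpoints shift by $O(e^{-j})$. Thus $|E'\cup[s,s+L]|\ge\mu-C$. Sliding $[s,s+L]$ to the left cannot reduce this measure. Therefore
\begin{equation}\label{mu}
|E'\cup[s',s'+L]|\ge\mu-C\quad\text{whenever }s'\le\log(2M\ell).
\end{equation}

b) Let $T$ be the hitting time of $\lin B(Z_*,u)$, and let $\pi_*=P_Y(u)/P_Y(\ell)$. Let $H$ be the event that $T$ precedes the exit from $B(1,K_0\ell)$ and that $B(Z_*,u)\cap\D\subset D_T$. On $H$, the map $g=g_T/\xi_T$ extends by reflection to a univalent map on $B(Z_*,u)$ that omits $1$. Put $u'=|g'(Z_*)|u$.

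By Lemma \ref{confine} a), with probability at least $c\pi_*$ the event $H$ occurs and the curve goes on to hit $\lin B(Z_*,u/2)$. The image of this disc lies in $\lin B(Z_*',2u')$, and $|Z_*'|\ge|Z_*|\ge1/2$. By Lemma \ref{input} a), used at times $0$ and $T$, the part of this event with $|Z_*'-1|>Ku'$ has probability $O(K^{d-2}\pi_*)$. So for a large constant $K$, the event $H\cap\{|Z_*'-1|\le Ku'\}$ has probability at least $c\pi_*$. We check the conclusions on this event, with $\theta=1/(200K)$.

We have $\ell'\le|Z_*'-1|\le(1+C_2)\ell$, and (\ref{mu}) gives $\mu'\ge\mu-C$. By Koebe's theorems, $|Z_*'-1|\ge u'/4$, and the images of the near points lie within $u'/50$ of $Z_*'$. The images of the far points are farther from $1$ than $Z_*'$ is. So $u'/5\le\ell'\le Ku'$, and the images of the near points are near. If $u=100h_*$, one of them is at distance at least $u'/200\ge\theta\ell'$ from $Z_*'$, and $\cZ'$ is spread.

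Let $\cN$ and $\cR$ be the sets of near and far points of $\cZ$, with images $\cN'$ and $\cR'$. The integrand of $\Lambda(\cZ)$ is the maximum of those of $\Lambda(\cN)$ and $\Lambda(\cR)$. Their minimum vanishes for $|x-1|\le M\ell/2$, and is $O(\ell/|x-1|^2)$ elsewhere. Using this, and Lemma \ref{flow} for $\cR$, we get
$$\Lambda\ge\Lambda(\cN)+\Lambda(\cR)-C,\qquad\Lambda'\le\Lambda(\cN')+\Lambda(\cR')\le\Lambda(\cN')+\Lambda(\cR)+C,$$
where $\Lambda(\emptyset)=0$. Let $I=\pa\D\cap B(Z_*,u/2)$ and $\Phi_I=\frac12\int_I|dx|/\dist(x,\cN)$. Integrating over $\pa\D\cap B(Z_*,\ell/2)$, and using $\dist(x,\cN)\le|x-Z_*|$ outside $I$, we find
$$\Lambda(\cN)\ge\Phi_I+\log\frac\ell{Y\vee u}-C.$$
It remains to show that $\Lambda(\cN')\le\Phi_I+C$. For $x\in I$ and $Z\in\cN$, Koebe's theorems on $B(x,u/2)$ give
$$\frac{|g'(x)|}{|g(x)-g(Z)|}\le\frac1{|x-Z|}+\frac Cu,$$
so $g(I)$ contributes at most $\Phi_I+C$. On $\pa\D\sem g(I)$ we have $|x-Z_*'|\ge u'/8$. There the integrand is at most $\max_{Z'\in\cN'}|Z'-1|/|x-Z'|^2\lesssim u'/|x-Z_*'|^2$, which contributes $O(1)$.

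c) Write $Z_*=|Z_*|e^{i\phi}$ with $|\phi|\le2\ell$. Let $\eps=e^{-L}\theta/5$, and let $T$ be the first time that $\ell(\cZ_t)=\eps\ell$.

First consider the flow $\hat g_t$ with constant driving point $e^{i\phi}$. In the coordinate $w=(e^{i\phi}-z)/(e^{i\phi}+z)$, which has positive real part, it is given by
$$w_t^2=e^t(w^2-x_t^2),\qquad x_t=\sqrt{1-e^{-t}}.$$
So $Z_*$ reaches the driving point by time $\ell^2/2$, and $|w_t|\ge|w-x_t|$ for every point. Take two near points at distance at least $\theta\ell$ from each other. Their $w$-coordinates differ by at least $\theta\ell/2$. Hence at each time at least one of them has $|w_t|\ge\theta\ell/4$, and is at distance at least $\theta\ell/4$ from the driving point.

Now let $\nu=\nu(L)$ be small. By Brownian scaling, with probability at least $c_L$ we have $|\lambda|\le3\ell$ on $[0,\nu\ell^2]$ and $|\lambda-\phi|\le\nu\ell$ on $[\nu\ell^2,\ell^2]$. Until $T$, all points keep distance $\eps\ell$ from the driving point. So Gronwall's inequality shows that, on this event,
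$$|g_t(Z)-\hat g_{(t-\nu\ell^2)^+}(Z)|\le C_L\nu\ell,\qquad Z\in\cZ,\ t\le T\wedge\ell^2.$$
For small $\nu$ it follows that $T\le\ell^2$, and that one of our two points has $|Z'-1|\ge\theta\ell/5$. (If $T\le\nu\ell^2$, this holds because the two points have barely moved.) The interval of the point of $\cZ'$ nearest to $1$ ends at $\log(\theta\ell/5)$. It therefore lies to the left of both $E'$ and the interval of $Z'$, and (\ref{mu}) gives $\mu'\ge\mu+L-C$. Lemma \ref{flow} with $h=\eps\ell$ gives $\Lambda'\le\Lambda+C_L$.
\end{proof}

\begin{theorem}\label{lower}
In the setting of Theorem \ref{radial}, suppose that $r_1\le\dots\le r_n$ and that $r_k<y_k$ for all $k$. Then $\P[\dist(\gamma,z_k)\le r_k,\ 1\le k\le n]\ge C^{-n}F$.
\end{theorem}
\begin{proof}
\textbf{The strategy.} We keep a list of points, initially $z_1,\dots,z_n$. At the current stopping time $\tau$, let $g=g_\tau/\xi_\tau$, and let $\cZ$ be the image of the list under $g$. By the domain Markov property, we may apply Lemma \ref{moves} to $\cZ$. A move \emph{succeeds} if its conclusions hold, and we give up at the first failure. A \emph{round} runs as follows.
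\begin{enumerate}
\item If $\ell>\ell_0$, approach.
\item If $\cZ$ is spread, go to 3. Otherwise let $Z_*=g(z_k)$. If $\lin B(z_k,r_k)$ has been visited, delete $z_k$ and end the round. If not, zoom with $u=\max\{100h_*,u_0\}$, where $u_0=|g'(z_k)|r_k/8$. If $u=u_0$, delete $z_k$ and end the round.
\item Split.
\end{enumerate}
Before a zoom we have $B(z_k,r_k)\subset D_\tau$, and the image of this disc contains $B(Z_*,2u_0)$. So $u_0\le Y/2$ and $u\le\ell/2$, and a zoom with $u=u_0$ does visit $B(z_k,r_k)$. Thus all discs have been visited when the list is empty.

Fix $L=3C+3$, with $C$ from Lemma \ref{moves}. A round without a deletion raises $\mu$ by at least $1$, and a round with a deletion lowers it by at most $2L$. Since $0\le\mu\le nL$, the list is empty after $O(n)$ successful moves.

Let $\pi_i$ be the lower bound given by Lemma \ref{moves} for the conditional probability that the $i$-th move succeeds. Successive conditioning gives $\E[\prod_i\pi_i^{-1};\text{ all moves succeed}]\ge1$. So it suffices to prove that $\prod_i\pi_i\ge C^{-n}F$ whenever all moves succeed. We have
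$$\log\frac{P_Y(\ell)}{P_Y(u)}=\alpha\log\frac\ell{Y\vee u}+(2-d)\log^+\frac Yu,\qquad
\log\frac1F=\sum_k\Big(\alpha\log^+\frac{l_k}{y_k}+(2-d)\log^+\frac{l_k\wedge y_k}{r_k}\Big).$$
We compare the two kinds of terms separately.

\textbf{Boundary terms.} Since $\Lambda\ge0$ and deletions do not increase it,
$$\sum_{\rm zooms}\log\frac\ell{Y\vee u}\le\Lambda(\{z_1,\dots,z_n\})+Cn.$$
The integrand of $\Lambda(\cZ)$ is $1/\dist(x,\cZ\cup\{1\})-1/|x-1|$. Add the points one at a time. If $|z_k|<1/2$, then adding $z_k$ raises $\Lambda$ by $O(1)$. Otherwise one of $1,z_1,\dots,z_{k-1}$ is within $4l_k$ of $z_k$, and the increase is at most
$$\frac12\int_{\pa\D}\Big(\frac1{|x-z_k|}-\frac1{|x-z_k|+4l_k}\Big)|dx|\le\log^+\frac{l_k}{y_k}+C.$$

\textbf{Interior terms.} To a zoom at $z_k$ attach the possibly empty interval $(8\chi u,\chi Y/8)$, where $\chi=1/|g'(z_k)|$ at the start of the move. Its measure under $dv/v$ is at least $\log^+(Y/u)-\log64$. Let $v$ belong to it. Then $v>r_k$. By Koebe's theorems for $g^{-1}$ on $B(Z_*,Y)$, the disc $B(z_k,2v)$ avoids $0$, $\pa\D$ and the curve drawn before the move, while the move ends within $v/2$ of $z_k$. Hence different zooms whose intervals contain $v$ are made at points more than $v$ apart. Let $\Pi(v)$ be the set of these points.

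If $z_k\in\Pi(v)$ and $(z_k,v)$ is not crowded, let $j$ be the least index in the cluster $\Sigma\cap B(z_k,v)$. Then $r_j\le r_k<v\le l_j\wedge y_j$, and different points $z_k$ give different indices $j$. By Lemma \ref{cluster} c),
$$\sum_{\rm zooms}\log^+\frac Yu\le\int|\Pi(v)|\frac{dv}v+Cn\le\sum_j\log^+\frac{l_j\wedge y_j}{r_j}+Cn.$$
This finishes the proof.
\end{proof}

\section{Main theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{radial}]
\textbf{Upper bound.} In each cluster $X$ that contains neither $0$ nor $1$, take for $z_X$ a point $z_k$ with the smallest radius. Put $y_X=y_k$, $r_X=\max\{r_k,20a_X\}$ and $R_X=b_X/20$. Apply Theorem \ref{product} to those clusters for which $J_X=\lfloor\log(R_X/r_X)\rfloor\ge1$. Since there are $O(n)$ clusters, (\ref{omega}) shows that the probability in (\ref{main}) is at most
\begin{equation}\label{necks}
C^n\exp\Big(-\sum_X\int_{r_X\le u\le R_X}\omega(y_X,u)\frac{du}u\Big).
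\end{equation}
On the other hand, the set $\Pi(u)=\{z_k:r_k<u<l_k\}$ is $u$-separated, and
$$\log\frac1F=\int\sum_{z_k\in\Pi(u)}\omega(y_k,u)\frac{du}u.$$
Crowded pairs $(z_k,u)$ contribute $O(n)$, by Lemma \ref{cluster} c). Any other pair determines a cluster $X=\Sigma\cap B(z_k,u)$ with $r_X\le u\le R_X$, which contains neither $0$, nor $1$, nor another point of $\Pi(u)$. Moreover $\omega(y_k,u)=\omega(y_X,u)$ unless $|u-y_X|\le u/50$, and such $u$ contribute $O(1)$ for each $X$. So $\log(1/F)$ exceeds the sum in (\ref{necks}) by at most $Cn$.

\textbf{Lower bound.} Since $l_k\le1$, we may replace $r_k$ by $r_k\wedge1$. Put $r_k'=r_k/4$, and choose distinct points $z_k'\in\D\sem\{0\}$ with $|z_k'-z_k|\le r_k/2$ and $1-|z_k'|>r_k'$. Because the radii are nondecreasing, $l_k$ and $y_k$ change by at most $r_k$. By (\ref{omega}), the $k$-th factor of $F$ depends only on $r_k$, $l_k\vee r_k$ and $y_k\vee r_k$. Each of these changes by a bounded factor, and hence so does that factor of $F$. Now apply Theorem \ref{lower} to the discs $\lin B(z_k',r_k')\subset B(z_k,r_k)$.
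\end{proof}

\begin{proof}[Proof of Theorem \ref{other}]
a) We argue as in \cite{MZ}. Stop $\gamma$ when it first hits $\pa B(0,R)$. Let $\varphi$ map the remaining domain conformally onto $\D$, fixing $0$ and taking the tip to $1$. The image of the rest of the curve is a radial SLE$_\kappa$. By Koebe's theorems, as $R\to\infty$ we have $\varphi'(0)\to0$ and $\varphi(z)/\varphi'(0)\to z$ locally uniformly, at a deterministic rate. For large $R$, the image of $B(z_k,r_k)$ thus lies between the discs about $\varphi(z_k)$ of radii $|\varphi'(0)|r_k/2$ and $2|\varphi'(0)|r_k$. Apply Theorem \ref{radial} to these two families.

b) Map $\H$ onto $\D$ by $z\mapsto(i-\eps z)/(i+\eps z)$. For small $\eps$, Theorem \ref{radial} shows that radial SLE visits all the image discs with probability between $C^{-n}F$ and $C^nF$. By (\ref{return}), stopping it on leaving $B(1,\sqrt\eps)$ changes this probability by $o(1)$. Use (\ref{RN}) and the scale invariance of chordal SLE, and let $\eps\to0$.
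\end{proof}

The next proof uses induction on the number of points, conditioning on the first point visited, as in \cite{LW,RZ2}.

\begin{proof}[Proof of Theorem \ref{greenthm}]
The bounds follow from Theorems \ref{radial} and \ref{other} once the limits exist. Consider the radial case. Let $z_k^m\to z_k$ and $r_k^m\to0$ as $m\to\infty$. Let $B_k^m=\lin B(z_k^m,r_k^m)$, and let $E^m$ be the event that all these discs are hit. It suffices to show that $\prod_k(r_k^m)^{d-2}\,\P[E^m]$ converges for all such sequences, since this implies local uniformity and continuity. Open and closed discs give the same limit.

We use two bounds. First, let $\tau$ be a stopping time, and suppose that the discs $B(z_k,\rho)$ are disjoint and avoid $0$, $\pa\D$ and $\gamma[0,\tau]$. Koebe's theorems and Theorem \ref{radial} give, for large $m$,
\begin{equation}\label{G1}
\prod_k(r_k^m)^{d-2}\ \P[E^m\,|\,\F_\tau]\le C^n\rho^{n(d-2)}.
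\end{equation}
Second, fix a small $R$. Let $H^m_k(\rho,R)$ be the event that $\gamma$ leaves $B(z_k,R)$ between its first visits to $\lin B(z_k,\rho)$ and to $B_k^m$. Apply Theorem \ref{product} to the singleton clusters $\{z_k^m\}$, with innermost discs $B_k^m$ and outer radii in $(R/(2e),R/2]$. The factor $e^{\delta S}$ in $N(\infty)$ yields
\begin{equation}\label{G2}
\limsup_m\prod_j(r_j^m)^{d-2}\ \P[E^m\cap H_k^m(\rho,R)]\le C(n,R)\rho^\delta.
\end{equation}

\textbf{One point.} Let $\tau_\rho$ be the hitting time of $\lin B(z_1,\rho)$. If $\tau_\rho<\infty$ and $z_1\in D_{\tau_\rho}$, put $g=g_{\tau_\rho}/\xi_{\tau_\rho}$. The Beurling estimate, applied to the segment from the tip to $z_1$, gives $|g(z_1)-1|\lesssim\sqrt{\rho/|z_1|}$. Also $1-|g(z_1)|\ge|g'(z_1)|\rho/4$. By Lemma \ref{confine} b) and the distortion theorem,
$$\limsup_m\Big|(r_1^m)^{d-2}\,\P[E^m\,|\,\F_{\tau_\rho}]-|g'(z_1)|^{2-d}G^{\rm ch}(g(z_1))\Big|\le o(1)\rho^{d-2},$$
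where $o(1)$ is deterministic and tends to $0$ with $\rho$. Take expectations, using (\ref{G1}) and $\P[\tau_\rho<\infty]\le C(z_1)\rho^{2-d}$. The upper and lower limits of $(r_1^m)^{d-2}\P[E^m]$ then differ by $o(1)$, so they agree. The limit is positive, by Theorem \ref{radial}.

\textbf{Induction.} Let $n\ge2$, and fix $\rho_0$ much smaller than $R$. Let $E_k^m$ be the event that $E^m$ occurs and that $B_k^m$ is hit before all the discs $\lin B(z_j,\rho_0)$, $j\ne k$. For large $m$ these events are disjoint, and they cover $E^m$ up to $\bigcup_kH_k^m(\rho_0,R)$. By (\ref{G2}) and symmetry, it suffices to prove, for each fixed $\rho_0$, the convergence of
$$\prod_k(r_k^m)^{d-2}\ \P[E_1^m]=\int\Psi_m\,d\nu_m.$$
Here $\nu_m$ is $(r_1^m)^{d-2}$ times the law of $\gamma$ stopped on hitting $B_1^m$, restricted to the event that it hits. The function $\Psi_m$ vanishes if the stopped curve meets some $\lin B(z_j,\rho_0)$ with $j\ge2$. Otherwise it equals $\prod_{j\ge2}(r_j^m)^{d-2}$ times the conditional probability of hitting $B_2^m,\dots,B_n^m$. By (\ref{G1}) for $n-1$ points, the $\Psi_m$ are uniformly bounded for large $m$.

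For fixed $\rho$, the densities of $\nu_m$ with respect to $\P$ on $\F_{\tau_\rho}$ are bounded by (\ref{G1}), and converge by the one-point case. So the restrictions of $\nu_m$ to $\F_{\tau_\rho}$ converge in total variation. The limits are consistent, and define a finite measure $\nu$ on curves with time interval $[0,\tau_*)$, where $\tau_*=\lim_{\rho\to0}\tau_\rho$. By (\ref{G2}) for one point, $\nu$-almost every curve tends to $z_1$. It therefore stays away from $0$, and $\tau_*<\infty$. After normalizing the measures, we can couple samples $\gamma_m$ of $\nu_m$ and $\gamma_*$ of $\nu$ as follows: for some $\rho_m,R_m\to0$, with probability tending to $1$, the two curves agree until $\tau_{\rho_m}$ and stay in $B(z_1,R_m)$ afterwards. We work on these events.

If $\gamma_*$ meets some $\lin B(z_j,\rho_0)$ with $j\ge2$, or separates some $z_j$ from $0$ before $\tau_*$, then $\Psi_m(\gamma_m)=0$ for large $m$. Otherwise $z_2,\dots,z_n\in D_{\tau_*}$. Indeed, choose $t_1<t_2<\tau_*$ such that $\gamma_*[t_1,\tau_*]\subset B(z_1,\rho_0)$ and $\gamma_*[t_2,\tau_*]$ misses $\gamma_*[0,t_1]$. The sets $\pa\D\cup\gamma_*[0,t_2]$ and $\gamma_*[t_1,\tau_*]$ have connected intersection, and neither separates $z_j$ from $0$. By Janiszewski's theorem, neither does their union.

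By the Beurling estimate, the parts of $\gamma_m$ and $\gamma_*$ after $\tau_{\rho_m}$ have images under $g_{\tau_{\rho_m}}$ whose diameters tend to $0$. Hence so do their durations and the oscillations of their driving functions. The map $g_t/\xi_t$ at the final time of $\gamma_m$ therefore converges, locally uniformly in $D_{\tau_*}$, to the corresponding map $g$ of $\gamma_*$. By the distortion theorem and the induction hypothesis,
$$\Psi_m(\gamma_m)\to\prod_{j\ge2}|g'(z_j)|^{2-d}\,G(g(z_2),\dots,g(z_n)).$$
So $\Psi_m(\gamma_m)$ converges in probability, and bounded convergence completes the induction.

For whole-plane SLE, take $\varphi$ as in the proof of Theorem \ref{other}, with a fixed large $R$. By the radial case and bounded convergence, the limit exists along all sequences as above, and equals $\E[\prod_k|\varphi'(z_k)|^{2-d}\,G(\varphi(z_1),\dots,\varphi(z_n))]$.
\end{proof}

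\begin{proof}[Proof of Theorem \ref{moments}]
By Fubini's theorem, $\E[\cM_r^n]$ is the integral over $\D^n$ of $r^{n(d-2)}$ times the probability of visiting all the discs $B(z_k,r)$. This integrand is at most $C^n\prod_kl_k^{d-2}$. For fixed $z_1,\dots,z_{k-1}$, the set $\{z_k:l_k\le u\}$ has area at most $(k+1)\pi u^2$. Hence the integral of $l_k^{d-2}$ over $z_k\in\D$ is $O(k^{(2-d)/2})$. Together with $\cM_r\le\pi r^{d-2}$, this gives the upper bound.

For the lower bound, restrict the integral to $(\frac12\D)^n$, where $F=\prod_k(1\wedge\frac r{l_k})^{2-d}$ for both curves. The points with $l_k\ge u$ are $u$-separated, so the $j$-th largest of the $l_k$ is $O(j^{-1/2})$. Using $n!\ge(n/e)^n$, we get $F\ge c^n\min\{1,r\sqrt n\}^{n(2-d)}$, as required.

By Theorem \ref{greenthm} and dominated convergence, $\E[\cM_r\cM_{r'}]$ converges as $r,r'\to0$. So $\cM_r$ is Cauchy in $L^2$. The moment bounds extend the convergence to every $L^n$, and give $\E[\cM^n]^{1/n}\asymp n^{(2-d)/2}$. Markov's inequality, with $n$ close to a small multiple of $t^{2/(2-d)}$, gives the upper tail bound. The lower tail bound follows from the Paley--Zygmund inequality
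$$\P\big[\cM^n\ge\tfrac12\E[\cM^n]\big]\ge\frac{\E[\cM^n]^2}{4\E[\cM^{2n}]}\ge c^n,$$
with $n$ close to a large multiple of $t^{2/(2-d)}$.
\end{proof}

\end{document}
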